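\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bern}{\mathrm{Bernoulli}}

\title{Online Resource Sharing: Truthful Near-Efficiency without Priors via Risk Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the repeated allocation of a resource, without money, among agents whose value distributions are private. A principal who knew the distributions could allocate efficiently. One who does not can still secure each agent the optimal $1-1/e$ fraction of her ideal utility. However, such guarantees can fall short of Pareto efficiency by a constant factor however many agents there are, and the best known bound on the loss is a factor of $1.283$.

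We show that this loss vanishes as the fair shares become small, even in dominant strategies. We give a prior-free mechanism in which truthful reporting is dominant, up to an error that vanishes with the horizon for any fixed set of agents. If no fair share exceeds $\alpha$, then for every profile of distributions the outcome is Pareto efficient up to a factor $1+\widetilde O(\alpha^{1/7})$. A truthful agent receives a $1-1/e-\widetilde O(\alpha^{1/7})$ fraction of her ideal utility whatever the others do. The proof recasts the problem as the sharing of one exponential random variable, and shows that a market for it has a unique and stable equilibrium. We also prove that exact efficiency is impossible. With $n$ equal shares, the smallest achievable loss lies between $\Omega(1/n)$ and $\widetilde O(n^{-1/7})$.
\end{abstract}

\section{Introduction}

An organization that owns a telescope or a computing cluster has to decide, slot after slot, which of its groups may use it. It does not want to charge them. It knows neither how urgent a group's need is today nor how often that group has urgent needs. It would like a rule that is efficient, that gives no group a reason to lie, and that protects each group from the rest.

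Two lines of work meet parts of this goal. The first assumes that the principal knows the value distributions, and obtains asymptotic efficiency at equilibrium \cite{JS07,GBI21a,BGS19,BJ24}. The second assumes no such knowledge and gives each agent a \emph{robust} guarantee, valid against any behavior of the others. Its benchmark is the \emph{ideal utility}, the value to an agent of her favorite $\alpha_i$ fraction of the rounds, where $\alpha_i$ is her fair share. The guaranteed fraction was raised from $1/2$ \cite{GBI21b} to $2-\sqrt2$ by Lin, Hall, Fikioris, Banerjee and Tardos \cite{LHFBT25}, and then to $0.625$ \cite{LFBT26}. Cs\'oka \cite{Cs25,Cs26} reached the optimal $1-1/e$. In fact he secures each agent a distribution-dependent amount, the \emph{fair floor}, and shows that no guarantee depending only on her own share and distribution dominates it.

This settles robustness, but not efficiency. Take $n$ agents with equal shares, half with constant value and half with $\Bern(1/n)$ values. For large $n$, serving the second group first gives \emph{everyone} over $21\%$ more than her fair floor. Cs\'oka proves that such a common gain is never more than a factor of $1.283$, and asks whether the surplus above the floors can be used to implement higher utilities \cite[Section 2]{Cs25}.

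To hand out this surplus the principal has to learn the distributions from the agents, and a large population does not by itself make them honest. Suppose the principal maximizes Nash welfare, and one agent faces $n-1$ agents with $\Bern(1/n)$ values. Let her value be $1$ with probability $1/n$, and $1/n$ otherwise. For large $n$ she receives only the rounds that nobody else wants, worth about $(2/e)/n$ per round. If she reports a much smaller low value, she keeps those rounds, wins contested ones too, and gets about $1/n$.

\paragraph{Our results}
Our main result (Theorem~\ref{thm:main}) is a prior-free mechanism that has all three properties when the largest share $\alpha$ is small. Truthful reporting is a dominant strategy, up to an error that tends to $0$ with the horizon. This holds for every share vector, and agents need to know nothing about one another. A truthful agent robustly gets a $1-\delta$ fraction of her fair floor, where $\delta=\widetilde O(\alpha^{1/7})$. When all agents are truthful, the outcome is Pareto efficient up to a factor $1+O(\delta)$. These bounds are uniform over all profiles of distributions with finite positive means. There is no assumption of smoothness, of few types, or of a random population.

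The proof begins with a change of viewpoint. When shares are small, allocating the item is nearly the same as dividing a single exponential random variable among risk-averse agents. The constant $1-1/e$ comes from dividing it in proportion to the shares, and the missing surplus is the gain from insuring one another. We open a market for this insurance and let each agent buy at the prices that would clear it in her absence. She then has no reason to lie. The difficulty is feasibility, since competitive prices in general are not unique and can jump when one agent leaves. We show that this cannot happen in our market, because the exponential density is decreasing (Lemmas~\ref{lem:equilibrium} and~\ref{lem:stability}).

Our second result (Theorem~\ref{thm:lower}) is that some loss is unavoidable for every share vector, even if dominance is weakened to equilibrium. For $n$ equal shares and a constant robustness factor the loss is $\Omega(1/n)$. The cost of not knowing the distributions is therefore $n^{-\Theta(1)}$.

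We do not determine the exponent, and we have not optimized constants or running time. Our efficiency bound concerns the truthful outcome and improves on $1.283$ only for small $\alpha$. The bound of \cite{Cs25,Cs26} covers all equilibria and all shares, and keeps the fair floor exactly.

\paragraph{Related Work}
Repeated allocation of one item without payments was studied by \cite{GCR09}, following the linking principle of \cite{JS07}. Besides the papers above, robust guarantees have been developed for reusable resources \cite{BFT23}, for dynamic max-min fairness \cite{FBT25}, and for queues \cite{LOFBT26}. The mechanisms of \cite{LBFT26,LFBT26} make robust strategies an approximate equilibrium. They are evaluated against ideal utility rather than the Pareto frontier of the instance. The closest work to ours is \cite{Cs25}, which also starts by asking for the distributions. There, truthfulness secures the floor but is not claimed to be a best response.

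Several of our tools are borrowed. Feasibility rests on Border's theorem \cite{Bo91,CKM13}, whose link with stochastic orders appears in \cite{HR15}. Our round-by-round enforcement adapts the report tests of \cite{ET13} and the externality accounts of \cite{CLRT24}, and uses a monotonicity argument from \cite{GKRS91,GGKMS13}. Quoting an agent prices computed without her is an established idea for large exchange economies with finitely many goods \cite{CH98,Ko02}. Our contribution to it is a stability bound that holds at every profile, in a market with a continuum of goods. That market is a close relative of the fluid mean-field model of second-price auctions with budgets \cite{BBW15}. Monotonicity of expenditures, which we prove for our market, is used as a hypothesis for pacing in \cite{BG19}; see also \cite{AK26}. Our lower bound is a quantitative relative of the classical conflict between efficiency and budget balance \cite{GL79}.

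\section{Preliminaries}

\subsection{Model and Ideal Utility}

There are $n\ge2$ agents and $T$ rounds. In each round one item goes to at most one agent. The fair shares $\alpha_i>0$ sum to $1$, and $\alpha=\max_i\alpha_i$. Agent $i$ has a privately known value distribution $\mathcal F_i$ on $[0,\infty)$ with finite positive mean. We write her value in round $t$ as $V_i[t]=v_i(Q_i[t])$, where $v_i$ is nonincreasing and the \emph{quantiles} $Q_i[t]$ are independent and uniform on $(0,1)$. Thus small quantiles mean high values. She observes $Q_i[t]$ in round $t$, splitting atoms with her own coins. Her \emph{utility} is the expected total value of the items she wins, divided by $T$.

The value of her favorite $a$ fraction of the rounds is
\[
H_i(a)=\int_0^{\min\{a,1\}}v_i(q)\,dq .
\]
This function is continuous, nondecreasing and concave, with $H_i(0)=0$. Her ideal utility is $v_i^\star=H_i(\alpha_i)$, and her fair floor \cite{Cs25} is
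\[
\phi_i=\int_0^1v_i(q)(1-q)^{1/\alpha_i-1}\,dq .
\]
She gets $\phi_i$ if the item goes to the agent with the largest $(1-Q_j)^{1/\alpha_j}$. Chebyshev's integral inequality on $[0,\alpha_i]$ gives $\phi_i\ge(1-(1-\alpha_i)^{1/\alpha_i})v_i^\star\ge(1-1/e)v_i^\star$.

A \emph{prior-free mechanism} depends only on $T$ and the shares. It collects simultaneous messages before the first round and in every round. When we fix an agent $i$, the others may use any joint policy. They may know $\mathcal F_i$ and the entire past, but they see neither her current quantile nor her current message.

\begin{definition}
A policy of agent $i$ \emph{guarantees} $u$ if it gives her utility at least $u$ against every joint policy of the others. It is \emph{$\eta$-dominant} if, against every such joint policy, no other policy raises her utility by more than $\eta$.
\end{definition}

\subsection{Efficiency}

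An \emph{allocation rule} is a measurable map $X$ from quantile profiles to winning probabilities with $\sum_iX_i\le1$. A utility vector is \emph{feasible} if it equals $(\E[v_i(Q_i)X_i(Q)])_i$ for some allocation rule. These are the vectors available to a fully informed principal. Without money, utilities of different agents have no common unit, so we measure efficiency in a scale-free way.

\begin{definition}\label{def:efficient}
A utility vector $u$ is \emph{$\delta$-efficient} if there is a feasible vector $\hat u$ with positive entries such that
\begin{enumerate}
\item $u_i\ge(1-\delta)\hat u_i$ for every $i$, and
\item every feasible $u'\ge\hat u$ satisfies $\prod_i(u_i'/\hat u_i)^{\alpha_i}\le1+\delta$.
\end{enumerate}
\end{definition}

For $\delta=0$ and feasible positive $u$, this is Pareto efficiency. For $\delta<1$ it implies that no feasible vector exceeds $\frac{1+\delta}{1-\delta}u$ in every coordinate, which is the sense in which the factor $1.283$ is measured. It says more, since it cannot be met just by satiating one agent. For instance, compared with any Pareto efficient $u'\ge\hat u$, agents of total share at least $1-\sqrt\delta$ each lose only an $O(\sqrt\delta)$ fraction.

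\subsection{Formulation as a risk-sharing problem}\label{sec:risk}

The \emph{curve} of agent $i$ under $X$ is $x_i(q)=\E[X_i(Q)\mid Q_i=q]$, and her utility is $\int_0^1v_ix_i$. Border's theorem, in its asymmetric form \cite{Bo91,CKM13}, says that nonincreasing functions $x_i:(0,1)\to[0,1]$ are the curves of some allocation rule if and only if
\begin{equation}\label{eq:border}
\sum_i\int_0^{q_i}x_i\le1-\prod_i(1-q_i)\qquad\text{for all }q\in[0,1]^n .
\end{equation}
We then call the curves feasible.

A \emph{claim} is a random variable $a\ge0$, read as the right to be served whenever one's quantile is below $a$. Its curve is $x(q)=\Pr(a>q)$, so that
\[
\int_0^qx=\E\min\{a,q\},\qquad \int_0^1v_ix=\E H_i(a).
\]
Throughout, $Z$ is exponential with mean $1$. For $s=\sum_iq_i$ we have
\begin{equation}\label{eq:poisson}
\sum_i\E\min\{a_i,q_i\}\le\E\min\Big\{\sum_ia_i,\,s\Big\},
\qquad
\E\min\{Z,s\}=1-e^{-s}\le1-\prod_i(1-q_i).
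\end{equation}
Hence \emph{any claims with $\sum_ia_i\le Z$ have feasible curves}. We may think of $Z$ as a random supply, divided among agents with concave utilities $H_i$. The proportional division $a_i=\alpha_iZ$ gives agent $i$ at least $v_i^\star\,\E\min\{Z,1\}=(1-1/e)v_i^\star$. It is usually inefficient, because the more risk-averse agents should get more when $Z$ is small and less when it is large.

\section{A Truthful Mechanism with Efficiency Loss \texorpdfstring{$\widetilde O(\alpha^{1/7})$}{O(alpha\textasciicircum(1/7))}}\label{sec:main}

We first show that any feasible curves can be enforced over time, from above as well as from below. We then show how to choose the curves.

\subsection{Reduction to choosing curves}

\begin{lemma}\label{lem:enforce}
Let $x_1,\dots,x_n$ be feasible nonincreasing curves. There is a $T$-round protocol, in which agents report quantiles, with the following property for some $\gamma=O(n\sqrt{\log(nT)/T})$. For every agent $i$, every $\mathcal F_i$ and every joint policy of the others,
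\begin{enumerate}
\item truthful reporting gives her utility at least $\int_0^1v_ix_i-H_i(\gamma)$;
\item no policy gives her more than $\int_0^1v_ix_i+H_i(\gamma)$.
\end{enumerate}
\end{lemma}

The protocol holds each agent responsible for her own effect on a list of statistics. The list is chosen so that she cannot profit even from knowing the others' reports in advance.

\begin{proof}
Cut $(0,1)$ into $T$ equal bins. Averaging an allocation rule over cells gives a rule $X$ on $\{1,\dots,T\}^n$ under which agent $i$, in bin $k$, wins with probability equal to the mean of $x_i$ on that bin. Among all such rules choose one that minimizes $\sum_r\|X(r)\|_2^2$.

We claim that $X_i$ is nonincreasing in $r_i$. Suppose $k<l$ and $X_i(l,r_{-i})-X_i(k,r_{-i})=d>0$. Since $x_i$ is nonincreasing, some $r'_{-i}$ has $X_i(k,r'_{-i})-X_i(l,r'_{-i})=d'>0$. For small $s>0$, move the vectors $X(k,r_{-i})$ and $X(l,r_{-i})$ toward each other, each by the fraction $s/d$ of their difference. Do the same at $r'_{-i}$ with the fraction $s/d'$. Every agent's winning probability in every bin is unchanged and the sum of squares falls, a contradiction.

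For each $i$ and $k$ define two functions with values in $[0,1]$:
\[
g^-_{ik}(r)=\one\{r_i\le k\}X_i(r),\qquad
g^+_{ik}(r)=\big(X_i(r)-X_i(k,r_{-i})\big)^++\tfrac kT\,X_i(k,r_{-i}).
\]
By monotonicity, both have mean $\int_0^{k/T}x_i$ for uniform $r$. For each of these $2nT$ functions write $g-\E g=\sum_jD_jg$, where
\[
D_jg(r)=\E[g\mid r_1,\dots,r_j]-\E[g\mid r_1,\dots,r_{j-1}].
\]

In round $t$ the protocol allocates according to $X(R[t])$, where $R[t]$ is the profile of reported bins. Agent $j$ has an account $S_{j,g}[t]=\sum_{s\le t}D_jg(R[s])$ for each $g$. Once one of her accounts exceeds $K=\sqrt{2T\log(4nT^2)}$ in absolute value, she is expelled. In later rounds her report is replaced by a fresh uniform bin, and any item that this bin wins is discarded.

An account has absolute value at most $K+1$ up to expulsion and has mean-zero increments afterwards. So under any policies
\begin{equation}\label{eq:stats}
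\Big|\frac1T\sum_t\E g(R[t])-\E g\Big|\le\frac{n(K+1)}T .
\end{equation}
The accounts of a truthful agent are martingales with increments in $[-1,1]$. By the maximal Azuma--Hoeffding inequality, she is expelled with probability at most $4nTe^{-K^2/(2T)}=1/T$.

Let $C(q)=\frac1T\sum_t\Pr(Q_i[t]\le q\text{ and $i$ wins round $t$})$. If $i$ is truthful, then \eqref{eq:stats} for $g^-_{ik}$ gives $C(k/T)\ge\int_0^{k/T}x_i-(n(K+1)+1)/T$. For an arbitrary policy, we use
\[
\one\{Q_i[t]\le\tfrac kT\}X_i(R[t])\le\big(X_i(R[t])-X_i(k,R_{-i}[t])\big)^++\one\{Q_i[t]\le\tfrac kT\}X_i(k,R_{-i}[t]).
\]
Since $Q_i[t]$ is independent of $R_{-i}[t]$, the right side has mean $\E g^+_{ik}(R[t])$. Hence $C(k/T)\le\int_0^{k/T}x_i+n(K+1)/T$.

Both $C(q)$ and $\int_0^qx_i$ are nondecreasing and $1$-Lipschitz, and lie in $[0,q]$. The two bounds therefore hold at every $q$ with error $\min\{\gamma,q\}$, where $\gamma=(n(K+1)+2)/T$. Her utility is $\int_0^\infty C(\Pr(V_i>y))\,dy$, and $\int_0^\infty\min\{\gamma,\Pr(V_i>y)\}\,dy=H_i(\gamma)$.
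\end{proof}

\subsection{The Leave-One-Out Market}

Assume for now that $\alpha$ is below a small absolute constant, and put
\[
\eps=\alpha^{1/7},\qquad M=1/\eps,\qquad \ell=\log(1/\eps),\qquad \Gamma=1+120\eps\ell .
\]
We measure agent $i$'s claims in units of $\alpha_i$ and her utility in units of $v_i^\star$. Her utility for $b$ units is then $h_i(b)=H_i(\alpha_ib)/v_i^\star$. By concavity, $\min\{1,b\}\le h_i(b)\le\max\{1,b\}$.

Each agent has a budget of $1$. She orders $b(z)\ge0$ units for each state $z>0$, pays $\E[p(Z)b(Z)]$ at the price function $p$, and saves an amount $r$. An order of $b$ units delivers the random amount
\[
\psi(b)=\min\{M,\ \xi\,\eps^{3\eps}b^{1-\eps}\},\qquad \xi=(U_1U_2)^{\eps/(1-\eps)},
\]
where $U_1,U_2$ are uniform on $(0,1)$ and independent of each other and of $Z$. Saving $r$ earns a bonus worth $\eps\log(r/\eps^3)$. With $\hat h_i(b)=\E h_i(\psi(b))$, her problem is
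\begin{equation}\label{eq:demand}
\max\ \E\hat h_i(b(Z))+\eps\log(r/\eps^3)\qquad\text{s.t.}\qquad\E[p(Z)b(Z)]+r\le1,\quad r\ge\eps^3 .
\end{equation}
The noise $\xi$ removes kinks from $h_i$, the exponent $1-\eps$ removes linear pieces, and the bonus stops a satiated agent from spending on claims she does not value. These changes apply to what the agent \emph{receives}, so \eqref{eq:demand} will be proportional to her true utility.

From now on we omit the argument $Z$ inside expectations. Given weights $0\le w_j\le\alpha_j$, an \emph{equilibrium} consists of positive functions $p,b_1,\dots,b_n$ and positive multipliers $\lambda_1,\dots,\lambda_n$ such that, for all $j$ and $z$,
\begin{equation}\label{eq:equilibrium}
\lambda_j\hat h_j'(b_j(z))=p(z),\qquad
\sum_{j=1}^nw_jb_j(z)+\frac{\eps}{p(z)}=z,\qquad
\E[pb_j]+\eps\lambda_j=1 .
\end{equation}
The term $\eps/p(z)$ is the demand of a small fictitious buyer, who keeps prices away from zero.

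\begin{lemma}\label{lem:equilibrium}
For all such weights there is exactly one equilibrium. In it, $(b_j,\eps\lambda_j)$ solves \eqref{eq:demand} for each agent $j$. If $w_i=0$, then $p$ does not depend on $\mathcal F_i$.
\end{lemma}

\begin{tcolorbox}[colback=white]
\textbf{Leave-One-Out Market}
\begin{enumerate}
\item Every agent reports a value distribution.
\item For each $i$, find the equilibrium of the reported market with $w_i=0$ and $w_j=\alpha_j$ for $j\ne i$. Let $b_i^\circ$ and $r_i^\circ=\eps\lambda_i$ be agent $i$'s order and savings in it.
\item Run the protocol of Lemma~\ref{lem:enforce} with the curves
\[
x_i(q)=\frac1\Gamma\Big(\Pr\big(\alpha_i\psi(b_i^\circ(Z))>q\big)+\eps\log(r_i^\circ/\eps^3)\,\one\{q<\alpha_i\}\Big).
\]
\end{enumerate}
\end{tcolorbox}

When $\alpha$ is not small, the mechanism ignores the reported distributions and uses the curves $(1-q)^{1/\alpha_i-1}$. An agent is \emph{truthful} if she reports her distribution and all her quantiles correctly.

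\begin{theorem}\label{thm:main}
The Leave-One-Out Market is well defined for all reports. There are
\[
\delta=O\big(\alpha^{1/7}\log^2(2/\alpha)\big)\qquad\text{and}\qquad\gamma=O\big(n\sqrt{\log(nT)/T}\big),
\]
with absolute implied constants, such that for all $\mathcal F_1,\dots,\mathcal F_n$:
\begin{enumerate}
\item[(a)] Truthfulness is $2H_i(\gamma)$-dominant for agent $i$.
\item[(b)] Truthfulness guarantees her $(1-\delta)\phi_i-H_i(\gamma)$, which is at least $(1-1/e-\delta)v_i^\star-H_i(\gamma)$ when $\delta\le1$.
\item[(c)] There is a $\delta$-efficient vector $u$, independent of $T$, such that if all agents are truthful then the utility of each agent $i$ is within $H_i(\gamma)$ of $u_i$.
\end{enumerate}
\end{theorem}

The error $H_i(\gamma)$ tends to $0$ as $T\to\infty$, and it is at most $\gamma$ for values in $[0,1]$.

The orders $b_i^\circ$ are placed at $n$ different prices, so we must show that they fit together. We compare them with the orders in the \emph{full market}, where $w_j=\alpha_j$ for all $j$.

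\begin{lemma}\label{lem:stability}
Let $b_i$ be agent $i$'s order in the full market. Then
\[
\E\big[|b_i^\circ-b_i|/Z\big]\le14\eps\qquad\text{and}\qquad\big|\E\hat h_i(b_i^\circ)-\E\hat h_i(b_i)\big|\le28\eps .
\]
\end{lemma}

Both lemmas come from one calculation. Raise each $\log\lambda_j$ at a rate $\sigma_j$, and let the price adjust so that every state still clears. Agent $j$'s expenditure $e_j=\E[pb_j]$ changes because quantities move and because prices move. The first effect contributes a sum of squares to $\sum_jw_j\sigma_j\dot e_j$. The second is an income effect, which in general markets has no sign and causes multiple equilibria. Here the rate of change of $\log p(z)$ turns out to be $A'(z)$, where $A=\sum_jw_j\sigma_jb_j$, and the income effect is
\[
\int_0^\infty p(z)e^{-z}A(z)A'(z)\,dz .
\]
Since $A$ vanishes at $0$ and $p(z)e^{-z}$ is decreasing, integration by parts shows that this is nonnegative. So the weighted expenditures form a monotone operator of the logarithms of the multipliers. Appendix~\ref{app:main} makes this quantitative and proves both lemmas and Theorem~\ref{thm:main}.

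\section{Efficiency Loss Lower Bound}\label{sec:lower}

We now show that the loss in Theorem~\ref{thm:main} cannot be removed by taking a longer horizon. The result applies to mechanisms with arbitrary messages. It needs only that the intended policies form an equilibrium, and that each agent can choose hers without knowing the others' distributions. Let $\alpha_{(2)}$ denote the second largest share.

\begin{theorem}\label{thm:lower}
Fix the shares and $\beta\in(0,1]$. For each $T$, fix a prior-free mechanism and, for each agent, a policy that depends only on her own distribution. Suppose that for every profile of distributions, as $T\to\infty$,
\begin{enumerate}
\item each agent's gain from a unilateral deviation tends to $0$, and
\item every limit point $u$ of the utility vectors is $\delta$-efficient and has $u_i\ge\beta v_i^\star$ for all $i$.
\end{enumerate}
Then $\delta\ge c\beta\alpha_{(2)}$, where $c>0$ is an absolute constant.
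\end{theorem}

The proof uses two agents with two-point distributions, while the rest almost never want the item. An agent with constant value cares only about how often she wins. Her incentives, together with efficiency, force both agents' winning frequencies to be nearly independent of the reports. With the frequencies fixed, efficiency gives the contested rounds to the agent who claims the larger gap between her high and low values, and so each wants to exaggerate. The details are in Appendix~\ref{app:lower}.

\appendix

\section{Deferred proofs of Section \ref{sec:main}}\label{app:main}

Until the last paragraph of this appendix, $\eps$ is below a sufficiently small absolute constant. All implied constants are absolute. We set
\[
\kappa=e^{17\eps\ell}=1+O(\eps\ell),\qquad L=5\ell,
\]
and note that $\E[Z\one\{Z>L\}]=(L+1)\eps^5$.

\subsection{The smoothed utilities}

\begin{lemma}\label{lem:smooth}
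Let $h=h_i$ and $\hat h=\hat h_i$, and let $h'_+$ be the right derivative of $h$.
\begin{enumerate}
\item[(i)] The function $\hat h$ is $C^2$ on $(0,\infty)$, with $\hat h'>0$ and $\eps\le-b\hat h''(b)/\hat h'(b)\le1/\eps$. In particular $\hat h'$ is a decreasing bijection of $(0,\infty)$. Also $b\hat h'(b)\le\hat h(b)\le M$.
\item[(ii)] We have $\psi(b)\le b+\eps^3$ for all $b$, and $\hat h(\kappa c)\ge h(c)-2\eps^2$ for $0\le c\le M$.
\item[(iii)] We have $\kappa\hat h'(b)\ge h'_+(M)$ for $0<b\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=(1-\eps)/\eps$ and $\chi(b)=\eps^{3\eps}b^{1-\eps}$. As a weighted geometric mean, $\chi(b)\le\max\{b,\eps^3\}$.

(i) Let $(Sf)(c)=\E f(U_1^{1/m}c)=mc^{-m}\int_0^cf(y)y^{m-1}dy$. This operator preserves the class of nonzero, bounded, continuous, nondecreasing concave functions that vanish at $0$, and it adds one continuous derivative on $(0,\infty)$. Put $f_0=h(\min\{\cdot,M\})$, $f_1=Sf_0$ and $f_2=Sf_1$. Then
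\[
c^{m+1}f_2'(c)=m\int_0^cf_1'(y)y^m\,dy
\]
is positive and nondecreasing. Hence $0\le-cf_2''(c)/f_2'(c)\le m+1=1/\eps$. Since $\hat h=f_2\circ\chi$, at $c=\chi(b)$ we get
\[
-\frac{b\hat h''(b)}{\hat h'(b)}=\eps-(1-\eps)\frac{cf_2''(c)}{f_2'(c)}\in[\eps,1/\eps].
\]
The last assertion follows from concavity, $\hat h(0)=0$ and $h(M)\le M$.

(ii) The first bound follows from $\psi\le\chi$. With probability at least $1-2\eps^3$ both $U_1$ and $U_2$ are at least $\eps^3$, and then $\xi\ge e^{-12\eps\ell}$. For $c\le M$ we have $\kappa c\le\eps^{-2}$, so $\chi(\kappa c)\ge\eps^{5\eps}\kappa c=e^{12\eps\ell}c$. On this event $\psi(\kappa c)\ge c$. Thus $\hat h(\kappa c)\ge(1-2\eps^3)h(c)\ge h(c)-2\eps^2$.

(iii) For $b\le M$ we have $\xi\chi(b)<M$, and $h$ has slope at least $h'_+(M)$ below $M$. Therefore $\hat h'(b)\ge h'_+(M)\,\E\xi\,\chi'(b)$. Here $\E\xi=(1-\eps)^2$ and $\chi'(b)\ge(1-\eps)e^{-4\eps\ell}$, and their product is at least $1/\kappa$.
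\end{proof}

\subsection{Proof of Lemma \ref{lem:equilibrium}}

Call the fictitious buyer agent $0$, with $w_0=\eps$, $\lambda_0=1$ and $\hat h_0=\log$, so that $b_0=1/p$. Sums over $j$ in this subsection and the next include $j=0$.

\paragraph{Clearing the states.}
Fix any positive $\lambda_1,\dots,\lambda_n$. By Lemma~\ref{lem:smooth}(i), total demand in a state decreases strictly from $\infty$ to $0$ as its price rises. So the first two equations of \eqref{eq:equilibrium} determine $p(z)$ and all $b_j(z)$. These are continuous in $(z,\lambda,w)$. By the implicit function theorem they are $C^1$ in $z$, in $\lambda$ and in the positive weights. For $j\ge1$,
\begin{equation}\label{eq:basic}
pb_j=\lambda_jb_j\hat h_j'(b_j)\le\lambda_jM,\qquad
\eps\le p(z)z\le\eps+M\max_{k\ge1}\lambda_k .
\end{equation}
Define the risk tolerances
\[
\rho_j(z)=-\frac{\hat h_j'(b_j(z))}{\hat h_j''(b_j(z))}\in[\eps b_j,\,b_j/\eps],\qquad
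\rho=\sum_jw_j\rho_j\in[\eps z,\,z/\eps].
\]
Differentiating in $z$ gives $b_j'=-\rho_jp'/p$ and $\sum_jw_jb_j'=1$. Hence
\begin{equation}\label{eq:dz}
p'/p=-1/\rho,\qquad b_j'=\rho_j/\rho .
\end{equation}

\paragraph{The monotonicity inequality.}
Let a dot denote the derivative in the direction in which each $\log\lambda_j$ moves at rate $\sigma_j$, with $\sigma_0=0$, and one positive weight $w_i$ moves at rate $\nu\in\{0,1\}$. Put $\tau=\dot p/p$. Then
\begin{equation}\label{eq:dot}
\dot b_j=\rho_j(\sigma_j-\tau),\qquad\sum_jw_j\rho_j(\sigma_j-\tau)=-\nu b_i .
\end{equation}
With $A=\sum_jw_j\sigma_jb_j$, equations \eqref{eq:dz} and \eqref{eq:dot} give
\begin{equation}\label{eq:tau}
\tau=A'+\nu b_i/\rho .
\end{equation}
The functions $A/z$, $A'$, $\tau$, $pz$, $pb_j$ and $p\rho_j$ are bounded in $z$, locally uniformly in $(\lambda,w)$. So $e_j=\E[pb_j]$ is continuous in $(\lambda,w)$ and is $C^1$ in $\lambda$ and the positive weights, with
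\begin{equation}\label{eq:edot}
\dot e_j=\E\big[p\big(\rho_j(\sigma_j-\tau)+\tau b_j\big)\big].
\end{equation}
Multiply by $w_j\sigma_j$, sum over $j$, and use \eqref{eq:dot} and \eqref{eq:tau}:
\[
\sum_jw_j\sigma_j\dot e_j=\E\Big[p\sum_jw_j\rho_j(\sigma_j-\tau)^2\Big]+\E[pAA']-\nu\,\E\big[pb_i(\tau-A/\rho)\big].
\]
By \eqref{eq:dz}, the derivative of $pe^{-z}$ is $-(1+1/\rho)pe^{-z}$. The product $pe^{-z}A^2$ is at most a constant times $ze^{-z}$, so it vanishes at $0$ and at $\infty$. Integration by parts gives $\E[pAA']=\frac12\E[p(1+1/\rho)A^2]$. Consequently
\begin{equation}\label{eq:monotone}
\sum_jw_j\sigma_j\dot e_j\ge\mathcal E-\nu\,\E\big[pb_i(\tau-A/\rho)\big],
\qquad
\mathcal E:=\E\Big[p\Big(\sum_jw_j\rho_j(\sigma_j-\tau)^2+\frac{A^2}{2\rho}\Big)\Big]\ge0 .
\end{equation}

\paragraph{Existence and uniqueness.}
For $j\ge1$ let $G_j=e_j+\eps\lambda_j-1$. Equilibria are the zeros of $G$. By \eqref{eq:basic},
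\[
\eps\lambda_j-1<G_j\le(M+\eps)\lambda_j-1 .
\]
So every zero lies in the box $[1/(M+\eps),\,1/\eps]^n$, and the Poincar\'e--Miranda theorem gives a zero there.

Taking $\nu=0$ in \eqref{eq:monotone} yields
\begin{equation}\label{eq:strict}
\sum_{j\ge1}w_j\sigma_j\dot G_j\ge\eps\sum_{j\ge1}w_j\lambda_j\sigma_j^2 .
\end{equation}
The equations $G_j=0$ with $w_j>0$ involve only the agents of positive weight. Integrating \eqref{eq:strict} along the segment between two solutions, in the coordinates $\log\lambda$, shows that this subsystem has only one solution. That solution determines $p$, which is therefore independent of the agents of weight zero. For such an agent, $G_j$ is strictly increasing in $\lambda_j$ given $p$, so her multiplier is unique too.

Finally let $r_j=\eps\lambda_j$. Then $\eps^3\le\eps/(M+\eps)\le r_j\le1$. The pair $(b_j,r_j)$ exhausts the budget and satisfies $\hat h_j'(b_j)=p/\lambda_j$ and $\eps/r_j=1/\lambda_j$. By concavity it solves \eqref{eq:demand}. \qed

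\medskip
We record that every equilibrium satisfies, for $j\ge1$,
\begin{equation}\label{eq:bounds}
\eps/2\le\lambda_j\le1/\eps,\qquad
\eps\le p(z)z\le2\eps^{-2},\qquad
b_j(z)\le\eps^{-3}z,\qquad
\E[pb_j]\le1,\qquad
\E[pZ]\le1+\eps .
\end{equation}

\subsection{Proof of Lemma \ref{lem:stability}}

Keep the other agents' weights at their shares and let $w_i$ run from $0$ to $\alpha_i$. For $w_i>0$ the Jacobian of $G$ in $\log\lambda$ is nonsingular by \eqref{eq:strict}, so the equilibrium is a $C^1$ function of $w_i$. It is continuous at $w_i=0$, because it is unique and lies in a compact box. We bound its speed, using the notation above with $\nu=1$.

Along this path $\dot e_j=-\eps\lambda_j\sigma_j$ for $j\ge1$. The left side of \eqref{eq:monotone} is therefore nonpositive, and
\begin{equation}\label{eq:energy}
\mathcal E\le\E[pb_i|\tau|]+\E[pb_i|A|/\rho].
\end{equation}
Since $z\tau-A=\sum_jw_jb_j(\tau-\sigma_j)$ and $\sum_jw_jb_j=z$, the Cauchy--Schwarz inequality gives
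\[
\frac{(z\tau-A)^2}z\le\sum_jw_jb_j(\sigma_j-\tau)^2\le\frac1\eps\sum_jw_j\rho_j(\sigma_j-\tau)^2 .
\]
We also have $z\tau^2\le2(z\tau-A)^2/z+2A^2/z$ and $\eps z\le\rho\le z/\eps$. Hence
\[
\E[pZ\tau^2]\le4\mathcal E/\eps,\qquad\E[pZ(A/\rho)^2]\le2\mathcal E/\eps .
\]
By \eqref{eq:bounds}, any function $f$ satisfies $\E[pb_i|f|]^2\le\E[pb_if^2]\le\eps^{-3}\E[pZf^2]$. So the two terms on the right of \eqref{eq:energy} are at most $2\eps^{-2}\sqrt{\mathcal E}$ and $\sqrt2\,\eps^{-2}\sqrt{\mathcal E}$. It follows that $\sqrt{\mathcal E}\le(2+\sqrt2)\eps^{-2}$, and then
\[
\E[pb_i|\tau|]\le7\eps^{-4}.
\]

By \eqref{eq:edot}, the derivative of agent $i$'s own budget equation is $\sigma_i(\E[p\rho_i]+\eps\lambda_i)=\E[p(\rho_i-b_i)\tau]$. Both $\rho_i$ and $|\rho_i-b_i|$ are at most $b_i/\eps$, so
\[
\E[p|\dot b_i|]\le|\sigma_i|\,\E[p\rho_i]+\E[p\rho_i|\tau|]\le14\eps^{-5}.
\]
Now $1/z\le p/\eps$ and $\hat h_i'(b_i)=p/\lambda_i\le2p/\eps$. Thus $\E[|\dot b_i|/Z]\le14\eps^{-6}$ and $\E[\hat h_i'(b_i)|\dot b_i|]\le28\eps^{-6}$. Integrating along the path, whose length is $\alpha_i\le\eps^7$, proves the lemma. \qed

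\subsection{Proof of Theorem \ref{thm:main}}

We prove four facts about the curves $x_i$ and then apply Lemma~\ref{lem:enforce}. From here on $p$, $b_i$ and $\lambda_i$ refer to the full market, and sums run over the real agents.

\paragraph{Step 1: the curves are feasible.}
The bonus $\eps\log(r_i^\circ/\eps^3)$ lies in $[0,3\eps\ell]$, so each $x_i$ is nonincreasing with values in $[0,1]$. Let $\Delta=\sum_i\alpha_i(b_i^\circ-b_i)^+$. By Lemma~\ref{lem:smooth}(ii), Lemma~\ref{lem:stability} and \eqref{eq:bounds},
\[
\sum_i\alpha_i\psi(b_i^\circ)\le Z+\eps^3+\Delta,\qquad\E[\Delta/Z]\le14\eps,\qquad\Delta\le\eps^{-3}Z .
\]
Fix $q\in[0,1]^n$ and let $s=\sum_iq_i$. Then
\[
\E[\Delta\one\{Z<s\}]\le14\eps\min\{s,L\}+\one\{s>L\}(L+1)\eps^2\le71\eps\ell\min\{s,1\}.
\]
Use \eqref{eq:poisson}, the inequality $\min\{Z+y,s\}\le\min\{Z,s\}+y\one\{Z<s\}$ for $y\ge0$, and $\min\{s,1\}\le1.6(1-e^{-s})$. They give
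\[
\Gamma\sum_i\int_0^{q_i}x_i\le(1+\eps^3)(1-e^{-s})+74\eps\ell\min\{s,1\}\le\Gamma(1-e^{-s}).
\]
So \eqref{eq:border} holds for every profile of reports.

\paragraph{Step 2: no agent gets a better curve by lying.}
Fix the others' reports. By Lemma~\ref{lem:equilibrium} they determine the price that agent $i$ faces. Whatever she reports, the pair $(b_i^\circ,r_i^\circ)$ meets the constraints of \eqref{eq:demand} at that price. Her true value for the resulting curve is
\[
\int_0^1v_ix_i=\frac{v_i^\star}\Gamma\Big(\E\hat h_i(b_i^\circ)+\eps\log(r_i^\circ/\eps^3)\Big),
\]
where $v_i^\star$ and $\hat h_i$ come from her true distribution. A truthful report maximizes this expression, again by Lemma~\ref{lem:equilibrium}.

\paragraph{Step 3: a truthful agent nearly gets her floor.}
Every equilibrium price has $\E[pZ]\le1+\eps$, so the order $(1-2\eps)Z$ with savings $\eps$ is affordable. By Lemma~\ref{lem:smooth}(ii) and concavity,
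\[
\hat h_i((1-2\eps)z)\ge\frac{1-2\eps}\kappa\,h_i(\min\{z,M\})-2\eps^2 .
\]
The slope of $h_i$ beyond $1$ is at most $1$, so $\E h_i(\min\{Z,M\})\ge\E h_i(Z)-e^{-M}$. Also $1-1/e\le\E h_i(Z)\le1$, and the bonus is at most $3\eps\ell$. Her optimal orders therefore satisfy
\begin{equation}\label{eq:floor}
\min\big\{\E\hat h_i(b_i^\circ),\ \E\hat h_i(b_i)\big\}\ge(1-O(\eps\ell))\,\E h_i(Z)\ge3/5 .
\end{equation}
Since $(1-q)^{1/\alpha_i-1}\le e^{-q(1-\alpha_i)/\alpha_i}$, we have
\[
\phi_i\le\E H_i\Big(\frac{\alpha_iZ}{1-\alpha_i}\Big)\le\frac{v_i^\star\,\E h_i(Z)}{1-\alpha_i}.
\]
Hence $\int_0^1v_ix_i\ge(1-O(\eps\ell))\phi_i$, whatever the others report.

\paragraph{Step 4: truthful reports give a $\delta$-efficient vector.}
Measure each utility in units of $v_i^\star$, which does not affect Definition~\ref{def:efficient}. Let $u_i$ be the value of the curve $x_i$, and put
\[
W_i=\E\hat h_i(b_i)\in[3/5,M],\qquad\hat u_i=W_i/(1+\eps^3).
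\]
The claims $\alpha_i\psi(b_i)$ sum to at most $Z+\eps^3$. As in Step 1, their curves are feasible after division by $1+\eps^3$, so $\hat u$ is feasible. By Lemma~\ref{lem:stability},
\[
u_i\ge(W_i-28\eps)/\Gamma\ge(1-O(\eps\ell))\hat u_i .
\]
This is the first condition of Definition~\ref{def:efficient}.

For the second, let $u'\ge\hat u$ be feasible. It need not come from a division of $Z$, so we first express it by claims and bound their cost. Take a rule that achieves $u'$, and let $y_i$ be the nonincreasing right-continuous rearrangements of its curves. Rearranging does not lower utilities. The $y_i$ satisfy \eqref{eq:border}, because for any sets of measures $q_i$, the probability that some agent's quantile lies in her set is $1-\prod_i(1-q_i)$. Define nondecreasing functions $c_i$ by
\[
\alpha_ic_i(z)=\big|\{q\in(0,1):(1-\eps^6)y_i(q)>e^{-z}\}\big| .
\]
The claim $\alpha_ic_i(Z)$ has curve $(1-\eps^6)y_i$, so
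\begin{equation}\label{eq:claims}
\E h_i(c_i)\ge(1-\eps^6)u_i',\qquad\sum_i\alpha_i\E c_i\le1 .
\end{equation}

Let $Y=\sum_i\alpha_i\min\{c_i,M\}$. Fix $z$, and set $q_i=\alpha_i\min\{c_i(z),M\}\le\eps^6$ and $s=\sum_iq_i$. Using $1-q_i\ge e^{-q_i/(1-\eps^6)}$ and the concavity of $1-e^{-s}$, we get
\begin{align*}
\E[Y\one\{Z\le z\}]+se^{-z}&=\sum_i\E\min\{\alpha_ic_i,q_i\}\le(1-\eps^6)\Big(1-\prod_i(1-q_i)\Big)\\
&\le1-e^{-s}=\E\min\{Z,s\}\le\E[Z\one\{Z\le z\}]+se^{-z}.
\end{align*}
So $\E[\pi Y]\le\E[\pi Z]$ for every nonnegative nonincreasing function $\pi$. Take $\pi=(p-p(L))^+$, and define the cost of $c_i$ as
\[
B_i=\E[p\min\{c_i,M\}]+p(L)\,\E(c_i-M)^+\le\E[\pi\min\{c_i,M\}]+p(L)\,\E c_i .
\]
By \eqref{eq:claims}, \eqref{eq:bounds} and $\E Z=1$,
\begin{equation}\label{eq:cost}
\sum_i\alpha_iB_i\le\E[(\pi+p(L))Z]\le\E[pZ]+p(L)(L+1)\eps^5\le\E[pZ]+O(\eps^3).
\end{equation}

Let $I=\{i:b_i(L)\le M\}$. Since $\sum_i\alpha_ib_i(L)\le L$, the agents outside $I$ have total share $\omega\le\eps L$. For $i\in I$, Lemma~\ref{lem:smooth}(iii) gives $\lambda_i(h_i)'_+(M)\le\kappa p(L)$. Apply Lemma~\ref{lem:smooth}(ii), and then bound $\hat h_i$ by its tangent at $b_i(z)$. For all $c\ge0$ and $z>0$ this gives
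\begin{align*}
\lambda_ih_i(c)&\le\lambda_i\hat h_i(\kappa\min\{c,M\})+2\eps+\kappa p(L)(c-M)^+\\
&\le\lambda_i\hat h_i(b_i(z))+p(z)\big(\kappa\min\{c,M\}-b_i(z)\big)+2\eps+\kappa p(L)(c-M)^+ .
\end{align*}
Substituting $c=c_i(z)$ and taking expectations,
\[
\lambda_i\big((1-\eps^6)u_i'-W_i\big)\le\kappa B_i-\E[pb_i]+2\eps\qquad(i\in I).
\]
Market clearing gives $\sum_{i\in I}\alpha_i\E[pb_i]\ge\E[pZ]-\eps-\omega$. Moreover $\lambda_i(W_i-(1-\eps^6)\hat u_i)\le2\eps^3\lambda_iM\le2\eps$. Summing over $I$ and using \eqref{eq:cost}, we obtain
\[
\sum_{i\in I}\alpha_i\lambda_i(u_i'-\hat u_i)=O(\eps\ell).
\]
Each term is nonnegative. The budget equation gives $1=\lambda_i(\E[b_i\hat h_i'(b_i)]+\eps)\le\lambda_i(W_i+\eps)\le2\lambda_i\hat u_i$. Therefore
\[
\sum_{i\in I}\alpha_i\log\frac{u_i'}{\hat u_i}\le\sum_{i\in I}\alpha_i\frac{u_i'-\hat u_i}{\hat u_i}=O(\eps\ell).
\]
For the remaining agents, $h_i(c)\le1+c$ and \eqref{eq:claims} give $\sum_i\alpha_iu_i'/\hat u_i\le5$. If $\omega>0$, Jensen's inequality yields
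\[
\sum_{i\notin I}\alpha_i\log\frac{u_i'}{\hat u_i}\le\omega\log\frac5\omega=O(\eps\ell^2).
\]
Thus $u$ is $\delta$-efficient with $\delta=O(\eps\ell^2)$.

\paragraph{Conclusion.}
The reported distributions are submitted simultaneously, before any value is drawn. Condition on them and apply Lemma~\ref{lem:enforce}, which Step 1 allows. A truthful agent gets at least the value of her truthful curve minus $H_i(\gamma)$. Under any other policy she gets at most the value of the curve for her actual report plus $H_i(\gamma)$. Step 2 now gives (a), Step 3 gives (b), and Step 4 gives (c).

If $\alpha$ is not small, the curves are fixed and are worth $\phi_i$, so Lemma~\ref{lem:enforce} gives (a) and (b). Choose the implied constant so that $\delta\ge1$ in this case. Then (c) holds with $\hat u$ any Pareto efficient vector with positive entries. \qed

\section{Deferred proof of Section \ref{sec:lower}}\label{app:lower}

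\begin{proof}[Proof of Theorem \ref{thm:lower}]
Definition~\ref{def:efficient} weakens as $\delta$ grows. So it suffices to reach a contradiction when $\delta=s^2\beta\alpha_{(2)}$ for a small absolute constant $s>0$. The implied constants below are absolute and do not depend on $s$.

\paragraph{The instances.}
Let agents $1$ and $2$ have the two largest shares, and give every other agent $\Bern(\delta/n)$ values. First let agents $1$ and $2$ both have constant value $1$. Pass to a subsequence of horizons on which their winning frequencies converge, and name them so that agent $1$ has the smaller limit $m$. Then $0<m\le1/2$.

Put $m_1=m$ and $m_2=1-m$. Call a round \emph{high} for agent $i$ if $Q_i\le m_i$, and \emph{low} otherwise. An agent of type $\theta\in\{0,s,1,2\}$ has value $1+\theta$ in high rounds and $1$ in low rounds. Every type can run the policy of every other type. We may assume that type $0$ runs her policy on fresh private quantiles. This changes neither utilities nor incentives, and it makes her wins independent of which rounds are high for her.

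Pass to a further subsequence on which, in all $16$ type profiles, the two winning frequencies converge on each of the four high/low combinations. In each profile the limit is an allocation rule for the two agents. Let $m_i+e_i$ be the probability that $i$ wins under it, and let $a_i$ be the probability that the round is high for her and she does not win. She wins low rounds of mass $a_i+e_i$, and
\[
u_i=(1+\theta_i)m_i+e_i-\theta_ia_i,\qquad e_1+e_2\le0,\qquad a_1+a_2\ge m_1m_2\ge m/2 .
\]
By the first hypothesis, an agent of type $\theta_i$ cannot raise $e_i-\theta_ia_i$ by acting as another type.

\paragraph{Consequences of efficiency.}
In a given profile let $\mu=\min\{u_1,u_2\}$ and $\zeta=40s^2\mu$. Both agents' values lie in $[1,3]$, so $\mu\ge\beta\alpha_{(2)}$ and $\delta\le s^2\mu$. We claim that no rule for the two agents raises one utility by $d>\zeta$ without lowering the other.

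Suppose one does. The gainer wins mass at least $d/3$. Moving mass $d/4$ from her to the other agent leaves each of them at least $d/4$ above $u_i$. Let $\hat u$ be as in Definition~\ref{def:efficient}. Use the new rule when agents $3,\dots,n$ all have value zero, which has probability at least $1-\delta$, and use a rule achieving $\hat u$ otherwise. Agents $3,\dots,n$ get their entries of $\hat u$. Since $\hat u_i-u_i\le3\delta$, each $i\in\{1,2\}$ gets at least
\[
u_i+d/4-3\delta\ge\hat u_i+d/4-6\delta>\hat u_i+4s^2\mu .
\]
The agent with $u_i=\mu$ has $\hat u_i\le2\mu$. So the product in Definition~\ref{def:efficient} exceeds $(1+2s^2)^{\alpha_{(2)}}\ge1+s^2\alpha_{(2)}\ge1+\delta$, a contradiction.

We apply the claim twice. First, giving one agent all the rounds that neither wins shows that
\begin{equation}\label{eq:waste}
e_1+e_2\ge-\zeta .
\end{equation}
Second, let $\{i,j\}=\{1,2\}$ with $\theta_i>\theta_j$, so that $\theta_j\le1$, and let $d=\min\{a_i,(a_i+e_i)/2\}$. Give $i$ mass $d$ of the high rounds she misses, and move mass $(1+\theta_j)d$ of the low rounds she wins to $j$. Agent $j$ is no worse off and $i$ gains $(\theta_i-\theta_j)d$. Hence
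\begin{equation}\label{eq:swap}
a_i\le\frac{2\zeta}{\theta_i-\theta_j}+(-e_i)^+ .
\end{equation}
Finally, $\mu\le u_1\le3(m+e_1)$. So $\zeta=O(s^2m)$ in any profile with $e_1\le O(m)$.

\paragraph{The winning frequencies are nearly constant.}
At the profile $(0,0)$ we have $e_1=0$, and $-O(s^2m)\le e_2\le0$ by \eqref{eq:waste}. There $a_1\le m$ and $a_2=m_2(m-e_2)=O(m)$.

Now let $\{i,j\}=\{1,2\}$ in either order, and consider $(\theta_i,\theta_j)=(s,0)$. Type $0$ of agent $i$ does not gain by acting as type $s$, so $e_i\le0$. Type $s$ does not gain by acting as type $0$, so $e_i\ge e_i-sa_i\ge-O(sm)$. Thus $e_j\le O(sm)$ and $\zeta=O(s^2m)$, and \eqref{eq:swap} gives $a_i=O(sm)$.

Against $\theta_j=0$, every type of agent $i$ can act as type $s$. So in every profile with $\theta_j=0$ we have $e_i\ge e_i-\theta_ia_i\ge-O(sm)$, and hence $e_j\le O(sm)$. Type $0$ of agent $j$ does not gain by acting as any other type, so $e_j\le O(sm)$ in all $16$ profiles. This holds for both choices of $j$. Together with \eqref{eq:waste}, it shows that in all profiles
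\[
\zeta=O(s^2m)\qquad\text{and}\qquad|e_1|,|e_2|=O(sm).
\]

\paragraph{The contradiction.}
At the profile $(1,1)$ some agent $i$ has $a_i\ge m/4$, so $e_i-a_i\le O(sm)-m/4$. If she acts as type $2$, then \eqref{eq:swap} gives $a_i=O(sm)$, so $e_i-a_i\ge-O(sm)$. For small enough $s$ this deviation is strictly profitable.
\end{proof}

\end{document}
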